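\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Failure of the energy inequality for steady flows]{Failure of the energy inequality for steady Navier--Stokes flows with finite Dirichlet integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth solution $u$ of the stationary Navier--Stokes equations, on $\R^3$ or on any exterior domain, which vanishes at infinity, has finite Dirichlet integral, is driven by a force $f\in\dot H^{-1}$, and satisfies $\|\nabla u\|_{L^2}>\|f\|_{\dot H^{-1}}$. Thus the energy inequality and Leray's a priori bound can fail in the class of Leray's existence theorem. A second example satisfies the energy inequality strictly. This answers in the negative the question whether every $D$-solution obeys the energy equality. The equality is known to hold if the velocity at infinity is not zero, or if $u\in L^{9/2}$; our solutions belong to $L^5$. The velocity field is an explicit chain of nested nozzles with diverging P\'eclet number, resembling the chain of pipes used by Moerschell and Sorella for the advection--diffusion equation. The Liouville problem, in which $f=0$, remains open.
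\end{abstract}

\maketitle

\section{Introduction}

We consider the stationary Navier--Stokes equations
\begin{equation}\label{NS}\tag{NS}
\begin{cases}
-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \dv u=0 &\text{in }\Omega,\\
u=0\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ at infinity},
\end{cases}
\end{equation}
where $\Omega$ is either $\R^3$ or an exterior domain in $\R^3$ with Lipschitz boundary. Let $\dot H^1(\Omega)$ be the completion of $C_c^\infty(\Omega;\R^3)$ in the norm $\|\nabla\cdot\|_{L^2}$, and let $\dot H^{-1}(\Omega)$ be its dual. A solution that decays fast enough satisfies the energy equality
\begin{equation}\label{EE}
\int_\Omega|\nabla u|^2=\langle f,u\rangle .
\end{equation}
Both sides of \eqref{EE} make sense in the following class.

\begin{df}[$D$-solutions]
Let $f\in\dot H^{-1}(\Omega)$. A divergence-free field $u\in\dot H^1(\Omega)$ is a $D$-solution of \eqref{NS} if
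\[
\int_\Omega\nabla u:\nabla\varphi+(u\cdot\nabla u)\cdot\varphi=\langle f,\varphi\rangle
\]
for every divergence-free $\varphi\in C_c^\infty(\Omega;\R^3)$.
\end{df}

Leray's method \cite{Leray}, see \cite[Chapter X]{Galdi}, gives for every $f\in\dot H^{-1}(\Omega)$ a $D$-solution which satisfies the energy inequality and therefore an a priori bound:
\begin{equation}\label{EI}
\int_\Omega|\nabla u|^2\le\langle f,u\rangle,\qquad\qquad \|\nabla u\|_{L^2}\le\|f\|_{\dot H^{-1}} .
\end{equation}
It is a long-standing question whether every $D$-solution satisfies \eqref{EE}, or at least \eqref{EI}; see \cite[Section X.2]{Galdi}. The difficulty is that $u\cdot\nabla u\cdot u$ need not be integrable, so energy might be exchanged with spatial infinity.

\begin{remark}
For $\Omega=\R^3$ and $f=0$, either of \eqref{EE} and \eqref{EI} says that $u=0$. This special case is the Liouville problem for $D$-solutions, for which many conditional results are available, for instance \cite{CW,Seregin,KTW}. The energy inequality is also a standing hypothesis in the uniqueness theory for exterior flows \cite{Miyakawa,KY}.
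\end{remark}

For general forces in $\dot H^{-1}$, the known results are the following.
\begin{itemize}
\item If the velocity at infinity is a nonzero constant, Heck, Kim and Kozono \cite{HKK} proved that every $D$-solution in a smooth exterior domain satisfies the appropriate energy equality. They also proved uniqueness for small data.
\item If the velocity at infinity is zero, \eqref{EE} holds under additional decay. For instance $u\in L^{9/2}$ suffices, by the cut-off argument of \cite[Section X.9]{Galdi}. The Sobolev inequality gives only $u\in L^6$.
\end{itemize}
We know of no earlier example of a $D$-solution that violates \eqref{EE}. We prove that the equality can fail in both directions.

\begin{thm}\label{thm1}
For every $\varepsilon>0$ there are $u,p,f\in C^\infty(\overline\Omega)$ which solve \eqref{NS} classically, with $u\in\dot H^1(\Omega)\cap L^5(\Omega)$ and $f\in\dot H^{-1}(\Omega)$, such that
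\[
\|f\|_{\dot H^{-1}}<\|\nabla u\|_{L^2}<\varepsilon .
\]
In particular $u$ is a $D$-solution which violates both inequalities in \eqref{EI}, and \eqref{NS} with this force has at least two $D$-solutions.
\end{thm}

\begin{thm}\label{thm2}
There are $u,p,f\in C^\infty(\overline\Omega)$ which solve \eqref{NS} classically, with $u\in\dot H^1(\Omega)\cap L^5(\Omega)$ and $f\in\dot H^{-1}(\Omega)$, such that
\[
\int_\Omega|\nabla u|^2<\langle f,u\rangle .
\]
\end{thm}

\begin{remark}
Our forces are not compactly supported, and we do not show that the ratio $\|f\|_{\dot H^{-1}}/\|\nabla u\|_{L^2}$ can be made small. In particular we do not settle the Liouville problem. Theorem \ref{thm1} shows that it cannot be settled by an argument which proves \eqref{EI} for all forces in $\dot H^{-1}$.
\end{remark}

We briefly describe how the energy balance has been broken in related settings. Convex integration produces nontrivial stationary weak solutions without force \cite{Luo,CL19}, but their Dirichlet integral is infinite. For the evolution problem, Cheskidov and Luo \cite{CL21} obtained a jump of the energy with finite dissipation and a force in $L^{2-\epsilon}_tH^{-1}_x$. For linear scalar equations with a rough divergence-free drift, the failure of the energy identity goes back to Zhikov \cite{Zhikov}.

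A related construction appears in the work of Moerschell and Sorella \cite{MS} on non-uniqueness for the advection--diffusion equation with unit diffusivity. They build an infinite chain of nested pipes, each smaller and faster than the previous one, and each handing its content to the next. The P\'eclet number diverges along the chain, so an inviscid transport mechanism survives in the presence of the Laplacian. Our flow has a similar structure, with the chain extending to infinity, and with kinetic energy as the transported quantity. The new difficulty is that the velocity cannot be prescribed freely. It must solve the steady Euler equations up to an error in $\dot H^{-1}$.

Three further ingredients have precedents. We work in the slender, or hydrostatic, scaling of the Euler equations, see \cite{Hall,Brenier}. We use a swirl to confine a region of low pressure, as in the compactly supported steady flows of \cite{Gavrilov,CLV}. The exchange of momentum between thin layers by a small force is in the spirit of Shnirelman \cite{Shnirelman}. No result from these papers, or from \cite{MS}, is used in the proofs.

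\subsection{Heuristics and idea of the proofs}

It is enough to find a divergence-free $U\in\dot H^1$ and a pressure $P$ such that
\begin{equation}\label{goal}
F:=U\cdot\nabla U+\nabla P\in\dot H^{-1},\qquad \langle F,U\rangle<0 .
\end{equation}
Indeed, $tU$ then solves \eqref{NS} with force $-t\Delta U+t^2F$, and its energy defect has the sign of $t$. The number $\langle F,U\rangle$ is the outward flux at infinity of the Bernoulli function $B=P+|U|^2/2$.

Consider a stream of speed $V$, width $a$ and length $L\gg a$, in which $B=\delta V^2$ with $\delta\ll1$. It carries the energy flux $\delta V^3a^2$, which we want to keep of order one. We choose $L$ so that the transit time $L/V$ is much shorter than the diffusion time $a^2$. This is a condition of large P\'eclet number, as in \cite{MS}. If the edges of the stream are smoothed in layers of relative thickness $\eta$, its Dirichlet integral is about $V^2L/\eta$. Since $L$ must tend to infinity along the chain, $V$ must tend to zero. Hence the energy has to be carried far away by slow and wide streams, and handed over to faster and thinner ones.

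In an exact steady Euler flow this is impossible, because $B$ is constant along streamlines. We perform the hand-over with a force, in the throat of a nozzle. There the pressure is close to $-V^2/2$ and the speeds of the two streams differ only by $\delta V$. We can therefore wind the streams around each other into a fine spiral at little cost in the Dirichlet integral. The force that moves momentum from one to the other then oscillates rapidly, and is small in $\dot H^{-1}$.

Altogether, the force needed for one link of the chain has norm about $\eta V^2a^2L^{-1/2}$. Its product with the $\dot H^1$ norm of the link is
\[
\eta V^2a^2L^{-1/2}\cdot V(L/\eta)^{1/2}=\eta^{1/2}V^3a^2 .
\]
This is small compared with the flux if $\eta\ll\delta^2$. A suitable choice of $L$ then makes both norms small, and summable along the chain.

\section{Preliminaries}

Points of $\R^3$ are written $(x,z)\in\R^2\times\R$. In the plane we use the coordinates
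\[
\sigma=\pi|x|^2,\qquad\theta=\tfrac1{2\pi}\arg x\in\T=\R/\mathbb Z,\qquad dx=d\sigma\,d\theta .
\]
We set $D(S)=\{\sigma<S\}$ and $e_\theta=x^\perp/|x|$. A \emph{rectangle} is a set $(\sigma_1,\sigma_2)\times(\theta_1,\theta_2)$ with $0\le\theta_1<\theta_2\le1$. Throughout,
\[
q=\tfrac{1000}{999},\qquad q'=1000 .
\]
Constants $C$, and those implicit in $O(\cdot)$ and $\simeq$, do not depend on the parameters $\delta,\varsigma,n$ introduced below.

Fix a smooth $m_0\ge0$ with $m_0=0$ on $(-\infty,\frac12]$, $m_0=1$ on $[1,\infty)$ and $\int_0^1m_0=1$. For small $\eta>0$ let
\[
m_\eta(s)=m_0(s/\eta)\,m_0\big((1-s)/\eta\big).
\]
Then $m_\eta=1$ on $[\eta,1-\eta]$, its support lies in $[\eta/2,1-\eta/2]$, and $\int_0^1m_\eta=1$. Fix also a smooth nondecreasing $\chi$ with $\chi=0$ near $(-\infty,0]$, $\chi=1$ near $[1,\infty)$ and
\begin{equation}\label{chi}
\chi'\le C(1-\chi)^{1/q}.
\end{equation}
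The usual step function built from $e^{-1/s}$ has this property. We will use three standard facts.

\begin{itemize}
\item \emph{Stream tubes.} Let $X(\cdot,z)$ be a smooth family of diffeomorphisms from a two-dimensional set of labels $y$ onto open subsets of $\R^2$. Let $\hat w(y,z)$ be smooth and compactly supported in $y$, with $\hat w\det D_yX$ independent of $z$. Define $w=\hat w$ and $v=\hat w\,\partial_zX$ at the point $(X(y,z),z)$, and extend them by zero. Then
\begin{equation}\label{tube}
\dv_xv+\partial_zw=0,\qquad v\cdot\nabla_xw+w\,\partial_zw=\hat w\,\partial_z\hat w .
\end{equation}
These are the Lagrangian form of the continuity equation and the chain rule.

\item \emph{Swirls.} Let $\Gamma(\sigma,z)$ be smooth and compactly supported in $\sigma>0$. Then $\Gamma e_\theta$ is divergence-free, and
\begin{equation}\label{swirl}
P=-\int_\sigma^\infty\frac{\Gamma^2(\sigma',z)}{2\sigma'}\,d\sigma'\qquad\text{satisfies}\qquad(\Gamma e_\theta\cdot\nabla)(\Gamma e_\theta)+\nabla P=(0,\partial_zP).
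\end{equation}

\item \emph{The Bogovskii operator} \cite[Section III.3]{Galdi}. Let $1\le S\le200$. For $g\in C_c^\infty(D(S))$ with zero mean there is $\mathcal Bg\in C_c^\infty(D(S);\R^2)$ with $\dv\mathcal Bg=g$ and $\|\mathcal Bg\|_{W^{k+1,s}}\le C_{k,s}\|g\|_{W^{k,s}}$ for $k\ge0$, $1<s<\infty$. By the Sobolev embeddings in the plane,
\begin{equation}\label{bog}
\|\mathcal Bg\|_{L^2}\le C\|g\|_{L^q},\qquad\|\mathcal Bg\|_{C^1}\le C\|g\|_{C^1}.
\end{equation}
\end{itemize}

Forces supported in a slender cylinder are estimated as follows.

\begin{lem}\label{lem:force}
Let $0<a\le CL$. Let $R,r$ be bounded and supported in $\overline{D(200)}\times[-2,2]$, and set $G(x,z)=(\dv_xR+r)(x/a,z/L)$. Then
\[
\|G\|_{\dot H^{-1}(\R^3)}\le Ca^2L^{1/2}\Big(\sup_z\|R(\cdot,z)\|_{L^2}+(L/a)^{2/q'}\sup_z\|r(\cdot,z)\|_{L^q}\Big).
\]
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^3)$ and $\tilde\varphi(x,z)=\varphi(ax,Lz)$. Then
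\[
\int G\cdot\varphi=a^2L\int\big(-R:\nabla_x\tilde\varphi+r\cdot\tilde\varphi\big),\qquad\|\nabla_x\tilde\varphi\|_{L^2}\le L^{-1/2}\|\nabla\varphi\|_{L^2},
\]
which gives the first term. For the second, let $Z$ be the cylinder $\{|x|<CL,\ |z|<2L\}$, with $C$ so large that $\overline Z$ contains the support of $G$. The Sobolev inequality on each horizontal disc, followed by the H\"older inequality and the embedding $\dot H^1(\R^3)\subset L^6$, gives
\[
\|\varphi\|_{L^2_zL^{q'}_x(Z)}\le CL^{2/q'}\big(\|\nabla\varphi\|_{L^2}+L^{-1}\|\varphi\|_{L^2(Z)}\big)\le CL^{2/q'}\|\nabla\varphi\|_{L^2}.
\]
Hence the $L^2_zL^{q'}_x$ norm of $\tilde\varphi$ on $D(200)\times[-2,2]$ is at most $CL^{-1/2}(L/a)^{2/q'}\|\nabla\varphi\|_{L^2}$.
\end{proof}

\section{The velocity field}

\subsection{Main ideas of the construction}

The flow is built on an increasing sequence of cylinders $\cC_n$ around the $z$-axis. Through the two flat faces of $\cC_n$ passes a bundle of upward and downward streams, which we call the \emph{core}. One stream, the \emph{active} one, is slightly faster than the others. It enters $\cC_n$ through both faces, so it points down on the top face and up on the bottom face.

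Outside the lateral boundary of $\cC_n$ runs a \emph{bypass} with the same mass flux as the core. Moving away from either face of $\cC_n$, the active stream is brought next to a stream of the bypass with the same direction. The two are wound into a spiral and their speeds are equalized, while the whole bundle widens and slows down. The result is the core of $\cC_{n+1}$. The low pressure inside the bundle is held by a \emph{sheath} of purely swirling fluid. Three points need care.

\begin{itemize}
\item (The sheath). A swirl with no axial velocity can only sustain a pressure independent of $z$. We therefore keep the swirl profile fixed and let its inner boundary move. The profile is chosen so that the pressure at this boundary is the one required by the streams.

\item (The reaction on the nozzle). A nozzle that transmits energy in one direction feels a net axial force, and this force is too large in $\dot H^{-1}$. This is why we use streams in both directions. The two ends of the nozzle then contain the same list of speeds and fluxes, and a single sheath fits both.

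\item (Second order terms). The admissible error is $\eta\ll\delta^2$, so we cannot linearize in $\delta$. Before smoothing, the total momentum is balanced exactly.
\end{itemize}

\subsection{Building blocks}

We work in units in which the speed, the width and the length are of order one. Let $\delta>0$ be small, let $\varsigma=\pm1$ be the direction of the active stream, and set
\begin{equation}\label{param}
h=\delta^{3/2},\qquad\eta=\delta h=\delta^{5/2},\qquad\mu=(1+2\delta)^{-1/2},\qquad S_0=79+\mu,\qquad\kappa=2^{-99/200}.
\end{equation}
We write $m=m_\eta$. For a rectangle $Q$ with affine coordinates $(\xi_1,\xi_2)\in(0,1)^2$, we write $m_Q=m(\xi_1)m(\xi_2)$, extended by zero. Then $\int m_Q\,dx=|Q|$.

A \emph{profile} is a function $w\in C_c^\infty(D(200))$ with
\begin{equation}\label{profile}
\|w\|_{L^\infty}\le C,\qquad\|\nabla w\|_{L^2}^2\le C\eta^{-1},\qquad\|w\|_{C^1}\le C\eta^{-2}.
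\end{equation}

\begin{df}[Slender flows]\label{def:slender}
Let $w_0,w_1$ be profiles. A slender flow from $w_0$ to $w_1$ with pressure $P$ is a smooth field $(v,w):\R^2\times[0,1]\to\R^2\times\R$, equal to $(0,w_0)$ near $z=0$ and to $(0,w_1)$ near $z=1$, with the following properties.
\begin{enumerate}
\item[(S1)] $\dv_xv+\partial_zw=0$.
\item[(S2)] Each $w(\cdot,z)$ satisfies \eqref{profile}, and $\|(v,w)\|_{C^1_{x,z}}\le C\eta^{-2}$.
\item[(S3)] $v\cdot\nabla_xw+w\,\partial_zw+\partial_zP=\dv_xR+r$, where $\|R(\cdot,z)\|_{L^2}+\|r(\cdot,z)\|_{L^q}\le C\eta^{1/q}$ for every $z$.
\end{enumerate}
The functions $v,w,R,r$ are required to vanish for $x\notin D(200)$.
\end{df}

Slender flows can be concatenated. The interval $[0,1]$ can be replaced by any other fixed interval, after multiplying $v$ by a constant. Note that a function which is bounded by $C$ and supported in a set of area $C\eta$ is an admissible term $r$.

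\begin{lem}[Gluing]\label{lem:glue}
Let $w_0,w_1\in C_c^\infty(D(S_0))$ be profiles with $\int w_0=\int w_1$ and $\|w_1-w_0\|_{L^1}\le C\eta$. Then there is a slender flow from $w_0$ to $w_1$ with zero pressure, compactly supported in $D(S_0)$.
\end{lem}

\begin{proof}
Let $g=w_1-w_0$, so that $\|g\|_{L^q}\le C\eta^{1/q}$. Set
\begin{equation}\label{interp}
w=w_0+\chi(z)g,\qquad v=-\chi'(z)\,\mathcal Bg .
\end{equation}
Then (S1) holds, and (S2) follows from \eqref{bog}. By (S1), the left-hand side of (S3) equals $\dv_x(wv)+2\chi'wg$. Both $\|wv\|_{L^2}$ and $\|wg\|_{L^q}$ are at most $C\|g\|_{L^q}$.
\end{proof}

We now define the core and the bypass. Let
\[
(\phi_1,\dots,\phi_5)=(10,1,9,1,19),\qquad(\varsigma_1,\dots,\varsigma_5)=(1,\varsigma,1,-\varsigma,1).
\]
Divide $D(39+\mu)$ into five concentric bands with areas $10,\mu,9,1,19$, starting from the centre. On any band, $s\in(0,1)$ denotes the affine function of $\sigma$ which increases from $0$ to $1$ across it. For a small $\eta'>0$, the \emph{core profile} $\psi^\varsigma_{\delta,\eta'}$ equals $\varsigma_j\,m_{\eta'}(s)$ on the $j$-th band if $j\ne2$, and $\varsigma\mu^{-1}m_{\eta'}(s)$ on the second band. The second band is the active stream. The $j$-th band has flux $\varsigma_j\phi_j$, and
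\begin{equation}\label{moments}
\int\psi^\varsigma_{\delta,\eta'}=38,\qquad\int\big(\psi^\varsigma_{\delta,\eta'}\big)^3=(38+2\varsigma\delta)\int_0^1m_{\eta'}^3 .
\end{equation}
The \emph{bypass profile} is supported in the band $39+\mu<\sigma<S_0$, where it equals
\[
\psi^{\rm by}=m(s)-2m_{Q_*},\qquad Q_*=(50,58)\times(\tfrac58,\tfrac68).
\]
It has integral $38$ and does not depend on $\varsigma$.

Let $\alpha=\mu/(1+\mu)$, and consider the following values and rectangles.
\[
\begin{array}{c|c|c|c}
k&c_k&Q_k^{\rm in}&Q_k^{\rm out}\\ \hline
1&\varsigma/\mu&(10,10+\mu)\times(0,1)&(20,21+\mu)\times(0,\alpha)\\
2&-\varsigma&(19+\mu,20+\mu)\times(0,1)&(39+\mu,41+\mu)\times(0,\frac12)\\
3&\varsigma&(50,58)\times I_3&(20,21+\mu)\times(\alpha,1)\\
4&-\varsigma&(50,58)\times I_4&(39+\mu,41+\mu)\times(\frac12,1)
\end{array}
\]
Here $I_3,I_4$ are the arcs $(\frac58,\frac68)$ and $(\frac68,\frac78)$, the first being assigned to the index $k\in\{3,4\}$ with $c_k=-1$. Note that $|Q_k^{\rm in}|=|Q_k^{\rm out}|$. Let $\bar w^{\rm in}$ be the step function on $D(S_0)$ which equals $c_k$ on $Q_k^{\rm in}$ and $1$ elsewhere. Define $\bar w^{\rm out}$ in the same way. Both have integral $76$.

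We say that a profile \emph{regularizes} one of these step functions if it is compactly supported in $D(S_0)$, has integral $76$, and differs from the step function by at most $C\eta$ in $L^1$. For example, $\psi^\varsigma_{\delta,\eta'}+\psi^{\rm by}$ regularizes $\bar w^{\rm in}$ whenever $\eta\le\eta'\le2\eta$. By Lemma \ref{lem:glue}, any two regularizations of the same step function are joined by a slender flow.

\begin{lem}[Rearrangement]\label{lem:move}
There is a slender flow with zero pressure, compactly supported in $D(S_0)$, from a regularization of $\bar w^{\rm in}$ to a regularization of $\bar w^{\rm out}$.
\end{lem}

\begin{proof}
Let $I_1=(\frac18,\frac28)$ and $I_2=(\frac28,\frac38)$. For small $\delta$, the angular sides of both $Q_k^{\rm in}$ and $Q_k^{\rm out}$ contain $I_k$. We deform $Q_k^{\rm in}$ into $Q_k^{\rm out}$ through rectangles $Q_k(z)$ of constant area, in three moves.
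\begin{enumerate}
\item Shrink the angular side to $I_k$, keeping the lower value of $\sigma$ fixed.
\item Translate in $\sigma$ until the lower value of $\sigma$ is that of $Q_k^{\rm out}$.
\item Widen the angular side to that of $Q_k^{\rm out}$, keeping the lower value of $\sigma$ fixed.
\end{enumerate}
In each move the endpoints of the changing side are interpolated linearly, with $\chi$ as the parameter. The $\sigma$-sides never have length greater than $8$, and all rectangles stay in $\{10\le\sigma\le58\}$.

The rectangles remain disjoint. In the first move, $Q_1$ and $Q_2$ stay in $\{10<\sigma<18\}$ and $\{19<\sigma<28\}$, while $Q_3$ and $Q_4$ do not move. In the second move they lie over the disjoint arcs $I_k$. In the third move the pairs $Q_1,Q_3$ and $Q_2,Q_4$ stay in $\{20<\sigma<28\}$ and $\{39<\sigma<48\}$, and within each pair the angular sides are disjoint.

The affine motion of $Q_k(z)$ preserves $d\sigma\,d\theta=dx$. Its velocity is therefore $\nabla_x^\perp H_k$, where $H_k$ is a quadratic polynomial in $(\sigma,\theta)$ whose coefficients are smooth in $z$ with uniformly bounded derivatives. Let $\tilde m_k$ be a cut-off which is compactly supported in $Q_k(z)$, equals $1$ near the support of $m_{Q_k(z)}$, and has $j$-th derivatives $O(\eta^{-j})$. Set
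\[
w=m(\sigma/S_0)+\sum_{k=1}^4(c_k-1)\,m_{Q_k(z)},\qquad b=\nabla_x^\perp\sum_{k=1}^4\tilde m_kH_k,\qquad v=wb .
\]
On the support of $m_{Q_k(z)}$ the field $b$ is the velocity of $Q_k(z)$, and $m(\sigma/S_0)=1$ near the support of $b$. Hence $\partial_zw+b\cdot\nabla_xw=0$. Since $\dv_xb=0$, this gives (S1), and (S3) with $R=r=0$.

The gradient of $w$ is $O(\eta^{-1})$ and is supported in a set of area $O(\eta)$. Also $|b|\le C\eta^{-1}$ and $\|b\|_{C^1}\le C\eta^{-2}$. This gives (S2). The integral of $w$ is $76$, and the end profiles differ from $\bar w^{\rm in}$ and $\bar w^{\rm out}$ only on sets of area $O(\eta)$.
\end{proof}

The next lemma is the heart of the construction.

\begin{lem}[Nozzle]\label{lem:nozzle}
There are positive numbers $\lambda,\delta^+$ and a smooth function $\Gamma(\sigma,z)$, all independent of $\varsigma$, with the following properties. Let $P$ be given by \eqref{swirl}, and put $S_1=\frac2\lambda\big(39+(1+2\delta^+)^{-1/2}\big)$.
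\begin{enumerate}
\item[(a)] $\lambda=\kappa+O(\delta)$ and $2\lambda^2\delta^+=\delta\,(1+O(\delta))$.
\item[(b)] There is a slender flow $(v,w)$ with pressure $P$, compactly supported in $D(S_1)$, from a regularization of $\bar w^{\rm out}$ to the rescaled core profile $\lambda\,\psi^\varsigma_{\delta^+,\eta}\big(\sqrt{\lambda/2}\;x\big)$.
\item[(c)] $\Gamma$ is compactly supported in $\{S_0<\sigma<S_1\}$, and its support is disjoint from that of $(v,w)$. It is independent of $z$ near $z=0$ and vanishes near $z=1$. Moreover $|\Gamma|\le C$ and $\int|\nabla_{x,z}\Gamma|^2dx\le C\eta^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: speeds and pressure.} Consider the function on $\T$ equal to $1/\mu$ on $(0,\alpha)$ and to $1$ on $(\alpha,1)$. Let $w_*$ be its mollification at scale $h$. The two functions differ by $O(\delta h)=O(\eta)$ in $L^1$, and $\int_\T w_*=2/(1+\mu)$. Introduce the flux coordinate $\xi\in\T$, and express $w_*$ in it:
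\[
\xi(\theta)=\frac{1+\mu}2\int_0^\theta w_*,\qquad W_*(\xi(\theta))=w_*(\theta),\qquad\overline W=\int_\T W_*\,d\xi .
\]
Then
\begin{equation}\label{Wstar}
W_*=1+O(\delta),\qquad|W_*'|\le\frac{C\delta}h,\qquad\int_\T|W_*'|^2\le\frac{C\delta^2}h,\qquad\int_\T\frac{d\xi}{W_*}=\frac{1+\mu}2 .
\end{equation}
Moreover $\overline W=\int w_*^2\big/\int w_*=\int w_*+O(\delta^2)=1+\delta/2+O(\delta^2)$.

For $\tau\in[0,1]$ put $\kappa_\tau=1-(1-\kappa)\tau$ and
\[
W(\xi,\tau)=\kappa_\tau\overline W+(1-\tau)\big(W_*(\xi)-\overline W\big),\qquad J(\tau)=\int_\T\frac{d\xi}{W(\xi,\tau)} .
\]
This will be the speed in the active band. Define the pressure $\bar p$ by
\[
\bar p(0)=-\tfrac12,\qquad\bar p\,'(\tau)=(1-\kappa)\,\overline W/J(\tau).
\]
Since $\int_\T\partial_\tau W\,d\xi=-(1-\kappa)\overline W$, this choice gives the exact momentum balance
\begin{equation}\label{balance}
\int_\T\big(W\partial_\tau W+\bar p\,'\big)\frac{d\xi}W=0 .
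\end{equation}
The function $W_*-\overline W$ is $O(\delta)$ and has zero mean, so $1/J=\kappa_\tau\overline W+O(\delta^2)$. Integrating the equation for $\bar p$, we obtain
\begin{equation}\label{pbar}
-2\bar p(\tau)=\kappa_\tau^2\overline W^2-\big(\overline W^2-1\big)+O(\delta^2).
\end{equation}
The speed in the other bands will be $Y(\tau)=\sqrt{-2\bar p(\tau)}=\kappa_\tau+O(\delta)$, so that $YY'+\bar p\,'=0$.

Set $\lambda=Y(1)$. At $\tau=1$ the speed $W$ is the constant $\kappa\overline W$, and we define $\delta^+$ by $\kappa^2\overline W^2=\lambda^2(1+2\delta^+)$. By \eqref{pbar},
\[
2\lambda^2\delta^+=\overline W^2-1+O(\delta^2)=\delta+O(\delta^2),
\]
which proves (a). We also record that
\begin{equation}\label{gsmall}
W\partial_\tau W+\bar p\,'=O(\delta),
\end{equation}
because the two terms are $\mp(1-\kappa)\kappa_\tau+O(\delta)$.

\smallskip
\emph{Step 2: the streams.} Let $W_2=W$, and $W_j=Y$ for $j\ne2$. Consider five concentric bands with areas
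\[
A^j(\tau)=2\phi_j/Y(\tau)\quad(j\ne2),\qquad A^2(\tau)=2J(\tau),\qquad\text{and let}\quad S(\tau)=\sum_jA^j(\tau).
\]
Then $S(0)=S_0$ and $S(1)=S_1<200$. We have $Y'=-\bar p\,'/Y$ and $J'=(1-\kappa)\kappa_\tau^{-2}+O(\delta)$. Therefore
\begin{equation}\label{monotone}
S'\simeq1,\qquad\bar p\,'\simeq1,\qquad|S''|+|\bar p\,''|\le C .
\end{equation}

We first twist the active band and then open the nozzle, by setting
\[
k(z)=h^{-1}\chi(2z),\qquad\tau(z)=\chi(2z-1).
\]
The $j$-th band is parametrized by labels $(s,\xi)\in(0,1)\times\T$ through the map $X_j$ given by
\[
\sigma=\sum_{i<j}A^i(\tau)+sA^j(\tau),\qquad
\theta=\begin{cases}\xi&j\ne2,\\ \Theta(\xi,\tau)+k(z)\,s&j=2,\end{cases}
\qquad\Theta(\xi,\tau)=\frac1{J(\tau)}\int_0^\xi\frac{d\xi'}{W(\xi',\tau)} .
\]
The Jacobian of $X_j$ is $2\phi_j/W_j$. We may thus apply \eqref{tube} with $\hat w=\varsigma_j\,m(s)W_j$. Let $(v,w)$ be the sum of the five resulting fields, which have disjoint supports. It satisfies (S1).

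At $z=0$ the bands have areas $20,\,1+\mu,\,18,\,2,\,38$, and $\Theta(\cdot,0)$ is the inverse of $\xi(\cdot)$. So $w=\varsigma\,m(s)w_*(\theta)$ on the second band and $w=\varsigma_jm(s)$ on the others. This is a regularization of $\bar w^{\rm out}$. At $z=1$ all speeds are independent of $\xi$, so the twist has no effect on $w$. The profile there is the one stated in (b).

We check (S2). Regard $s$ and $\xi$ as functions of $(x,z)$. On the second band $\partial_\xi\Theta\simeq1$, so the first derivatives of $s$ are $O(1)$ and those of $\xi$ are $O(h^{-1})$. Hence
\[
|\nabla_{x,z}w|\le C\big(1+|m'(s)|+h^{-1}|W_*'(\xi)|\big).
\]
On the other bands the same bound holds without the last term. By \eqref{Wstar} and \eqref{param},
\[
\|\nabla_xw\|_{L^2}^2\le C\big(\eta^{-1}+\delta^2h^{-3}\big)\le C\eta^{-1},\qquad\|w\|_{C^1}\le C\big(\eta^{-1}+\delta h^{-2}\big)\le C\eta^{-1}.
\]
The velocity $\partial_zX_j$, as a function of $(x,z)$, has $C^1$ norm $O(h^{-1})$; on the first band it is a dilation field. So $\|v\|_{C^1}\le C\eta^{-2}$.

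\smallskip
\emph{Step 3: the sheath.} From now on $S$ and $\bar p$ are also regarded as functions of $z$. By \eqref{monotone}, the relation $\Pi(S(\tau))=\bar p(\tau)$ defines a smooth function $\Pi$ on $[S_0,S_1]$, with $\Pi'\simeq1$ and $|\Pi''|\le C$. Set
\[
\Gamma(\sigma,z)=\sqrt{2\sigma\,\Pi'(\sigma)}\;m_0\Big(\frac{\sigma-S(z)}\eta\Big)\,m_0\Big(\frac{S_1-\sigma}\eta\Big),
\]
extended by zero. Property (c) is immediate. We claim that
\begin{equation}\label{Pz}
\big\|\partial_zP-\partial_z\bar p\;\mathbf 1_{D(S(z))}\big\|_{L^q}\le C\eta^{1/q}.
\end{equation}
Let $\omega_1$ and $\omega_2$ be the squares of the two cut-offs in $\Gamma$. Then
\[
\partial_zP(\sigma,z)=\partial_zS\int_\sigma^\infty\Pi'\,\omega_2\,\partial_\sigma\omega_1\,d\sigma' .
\]
This vanishes for $\sigma>S+\eta$, and is everywhere bounded by $C|\partial_zS|$.

Suppose first that $S_1-S\ge2\eta$. Then $\omega_2=1$ on the support of $\partial_\sigma\omega_1$. For $\sigma<S$ the integral is therefore $\Pi'(S)+O(\eta)$, and $\partial_zP=\partial_z\bar p+O(\eta)$. The remaining band $S<\sigma<S+\eta$ has area $\eta$, so \eqref{Pz} holds. Suppose instead that $S_1-S<2\eta$. Then $1-\tau\le C\eta$, and $|\partial_z\tau|\le C\eta^{1/q}$ by \eqref{chi}. In this case both terms in \eqref{Pz} are $O(\eta^{1/q})$ pointwise.

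\smallskip
\emph{Step 4: the axial equation.} By \eqref{Pz}, it suffices to prove (S3) with $\partial_z\bar p\,\mathbf 1_{D(S)}$ in place of $\partial_zP$. By \eqref{tube}, on the $j$-th band
\[
v\cdot\nabla_xw+w\,\partial_zw+\partial_z\bar p=(1-m^2)\,\partial_z\bar p+m^2\,\partial_z\tau\,\big(W_j\partial_\tau W_j+\bar p\,'\big).
\]
The first term is bounded and supported in a set of area $O(\eta)$. The second vanishes for $j\ne2$.

Let $j=2$ and $g=\partial_z\tau\,(W\partial_\tau W+\bar p\,')$. Where $\partial_z\tau\ne0$ we have $k=h^{-1}$, so $g$ depends on $x$ only through $\Theta=\theta-s/h$. By \eqref{balance} it has zero mean with respect to $d\Theta=d\xi/(JW)$. By \eqref{gsmall} we can thus write $g=G'(\theta-s/h)$, where $G$ is periodic, depends on $z$, and satisfies $|G|\le C\delta$. Differentiating in $s$ at fixed $\theta$, we get
\[
m^2g=-h\,\partial_s\big(m^2G\big)+h\,(m^2)'\,G .
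\]
The last term is bounded by $Ch\delta/\eta=C$ and supported in a set of area $O(\eta)$. Finally, $\partial_s$ is the derivative along the field $b=2J(\tau)\,x/(2\sigma)$, which is bounded and divergence-free on the second band. So the first term is $\dv_xR$ with $R=-h\,m^2G\,b$, and $|R|\le Ch\delta=C\eta$. This proves (S3).
\end{proof}

\subsection{The choice of the parameters}

Fix $\delta_0>0$ so small that the lemmas above apply for all $\delta\le\delta_0$, and that
\[
2^{-1/50}\delta\le\delta^+\le2^{-1/200}\delta\qquad\text{for all }\delta\le\delta_0 .
\]
This is possible by Lemma \ref{lem:nozzle}(a), since $2\kappa^2=2^{1/100}$. Constants may now depend on $\delta_0$. Let $\delta_{n+1}=\delta_n^+$, and denote by $\eta_n,\mu_n,\lambda_n$ the quantities associated with $\delta_n$. Put $\eta_{-1}=\eta_0$. Then $\eta_n\le\eta_{n-1}\le2\eta_n$.

The speed, cross-sectional area, width and length at level $n$ are defined by $V_0=A_0=1$ and
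\[
V_{n+1}=\lambda_nV_n,\qquad A_{n+1}=\frac{2A_n}{\lambda_n},\qquad a_n=\sqrt{A_n},\qquad L_n=\Lambda^n,\quad\Lambda=2^{385/400}.
\]
Since $\sum\delta_n<\infty$, Lemma \ref{lem:nozzle}(a) gives
\[
\delta_n\simeq2^{-n/100},\qquad V_n\simeq2^{-99n/200},\qquad A_n=2^n/V_n\simeq2^{299n/200}.
\]
Consequently
\begin{equation}\label{scales}
V_n^2L_n\simeq\delta_n^{11/4},\qquad\epsilon_n:=\frac{a_n}{L_n}\simeq\delta_n^{43/2}\le C\eta_n^5 .
\end{equation}
The energy flux $E_n=\delta_nV_n^3A_n$ satisfies $E_{n+1}/E_n=2\lambda_n^2\delta_{n+1}/\delta_n=1+O(\delta_n)$. Hence
\begin{equation}\label{flux}
E_n\longrightarrow E\in(0,\infty).
\end{equation}
The P\'eclet number $V_na_n^2/L_n$ is comparable to $\delta_n^{-15/4}$ and tends to infinity.

\subsection{The construction of the velocity field}

Let $\psi_n^\varsigma=\psi^\varsigma_{\delta_n,\eta_{n-1}}$, and define the cylinders
\[
\cC_n=\{\sigma\le(39+\mu_n)A_n,\ |z|\le L_n\},\qquad n\ge0 .
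\]
They increase to $\R^3$. Fix $n$ and take $\delta=\delta_n$ in the building blocks. In the variables $(x/a_n,z/L_n)$, the cylinders $\cC_n$ and $\cC_{n+1}$ become $\overline{D(39+\mu_n)}\times[-1,1]$ and $\overline{D(S_1)}\times[-\Lambda,\Lambda]$.

For each $\varsigma$, concatenate on four equal subintervals of $[1,\Lambda]$ the flows given by Lemmas \ref{lem:glue}, \ref{lem:move}, \ref{lem:glue} and \ref{lem:nozzle}, in this order. We obtain a slender flow $(v^\varsigma,w^\varsigma)$ from $\psi^\varsigma_n+\psi^{\rm by}$ to $\lambda_n\psi_{n+1}^\varsigma(\sqrt{\lambda_n/2}\,x)$. Between the two rescaled cylinders, define
\[
(v_n,w_n)(x,z)=\begin{cases}
(v^-,w^-)(x,z)&1\le z\le\Lambda,\\
(0,\psi^{\rm by}(x))&|z|\le1,\ \sigma>39+\mu_n,\\
(-v^+,w^+)(x,-z)&-\Lambda\le z\le-1 .
\end{cases}
\]
The reflection in the last line preserves (S1) and (S2), and only changes the sign of the left-hand side of (S3).

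Let $\Gamma_n$ be the swirl of Lemma \ref{lem:nozzle} on the fourth subinterval. Extend it independently of $z$ to smaller $z\ge0$, by zero to $z\ge\Lambda$, and evenly to $z<0$. The same swirl serves both ends of the nozzle because $\Gamma$ does not depend on $\varsigma$. Let $P_n$ be the associated pressure \eqref{swirl}. We set
\begin{equation}\label{defU}
U=V_n\big(\epsilon_nv_n+\Gamma_ne_\theta,\ w_n\big)\Big(\frac x{a_n},\frac z{L_n}\Big)\quad\text{on }\cC_{n+1}\setminus\cC_n,\qquad
P=\sum_{n\ge0}V_n^2P_n\Big(\frac x{a_n},\frac z{L_n}\Big).
\end{equation}
It remains to fill $\cC_0$. The profiles $\psi_0^+$ and $\psi_0^-$ have the same integral. We join $\psi_0^+$ at $z=-1$ to $\psi_0^-$ at $z=1$ by formula \eqref{interp}, with the Bogovskii operator of $D(39+\mu_0)$. No smallness is required here.

\begin{prop}\label{prop}
The functions $U$ and $P$ are smooth on $\R^3$, $\dv U=0$, and the following holds.
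\begin{enumerate}
\item $U\to0$ at infinity, $U\in L^5\cap L^\infty$ and $\nabla U\in L^2$. In particular $U\in\dot H^1(\R^3)$.
\item $U$ vanishes on the lateral boundary of $\cC_n$. On the faces $z=\pm L_n$ of $\cC_n$ it equals $(0,V_n\psi_n^\mp(x/a_n))$. The pressure $P$ is constant on $\partial\cC_n$.
\item $F=U\cdot\nabla U+\nabla P$ is a locally finite sum $\sum_{n\ge-1}F_n$ of fields in $C_c^\infty(\R^3)$. The field $F_{-1}$ is supported in $\cC_0$. For $n\ge0$, the field $F_n$ is supported in $\cC_{n+1}\setminus\cC_n$ and
\[
F_n=\frac{V_n^2}{L_n}\,(\dv_xR_n+r_n)\Big(\frac x{a_n},\frac z{L_n}\Big),\qquad\sup_z\big(\|R_n\|_{L^2}+\|r_n\|_{L^q}\big)\le C\eta_n^{1/q},
\]
with $R_n,r_n$ bounded and supported in $\overline{D(200)}\times[-2,2]$.
\end{enumerate}
\end{prop}

\begin{proof}
Near the lateral boundary of each $\cC_n$ the field $U$ vanishes. Near the faces of $\cC_n$ it is vertical and independent of $z$, and its two definitions agree by the choice of $V_n$ and $A_n$. So $U$ is smooth. It is divergence-free by (S1), because $\epsilon_n/a_n=1/L_n$.

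The $n$-th term of the series for $P$ is $O(V_n^2)$. It is constant near $\cC_n$ and is supported in the interior of $\cC_{n+1}$. Hence $P$ is smooth, and only the $n$-th term contributes to $\nabla P$ on $\cC_{n+1}\setminus\cC_n$. This also proves (2).

We prove (1). By (S2) and \eqref{scales}, $|U|\le CV_n$ on $\cC_{n+1}\setminus\cC_n$. Therefore $U\to0$, and
\[
\int_{\cC_{n+1}\setminus\cC_n}|U|^5\le CV_n^5A_nL_n\simeq\delta_n^{7/4}.
\]
By (S2), Lemma \ref{lem:nozzle}(c) and \eqref{scales},
\[
\int_{\cC_{n+1}\setminus\cC_n}|\nabla U|^2\le CV_n^2L_n\big(\eta_n^{-1}+\epsilon_n^2\eta_n^{-4}\big)\le C\delta_n^{11/4-5/2}=C\delta_n^{1/4}.
\]
Both bounds are summable.

We prove (3). The swirl and the streams have disjoint supports, so they do not interact. By \eqref{swirl}, on $\cC_{n+1}\setminus\cC_n$ we have, in the rescaled variables,
\[
F=\frac{V_n^2}{L_n}\Big(\epsilon_n\big(v_n\cdot\nabla_xv_n+w_n\partial_zv_n\big),\ \ v_n\cdot\nabla_xw_n+w_n\partial_zw_n+\partial_zP_n\Big).
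\]
This vanishes for $|z|\le1$ and near the boundaries of both cylinders. The horizontal part of the bracket is $O(\epsilon_n\eta_n^{-4})=O(\eta_n)$, and we include it in $r_n$. The vertical part is given by (S3); note that $\partial_zP_n=0$ on the first three subintervals. Finally, $F$ vanishes near $\partial\cC_0$, and we let $F_{-1}$ be its restriction to $\cC_0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We verify the two conditions in \eqref{goal}, and then rescale the amplitude.

\subsection{The size of the force}

\begin{lem}\label{lem:F}
We have $\sum_n\|F_n\|_{\dot H^{-1}(\R^3)}<\infty$. In particular $F\in\dot H^{-1}(\R^3)$.
\end{lem}

\begin{proof}
By Proposition \ref{prop}(3) and Lemma \ref{lem:force}, for $n\ge0$,
\[
\|F_n\|_{\dot H^{-1}}\le C\,\frac{V_n^2A_n}{L_n^{1/2}}\,\eta_n\cdot\big(\epsilon_n^2\eta_n\big)^{-1/q'} .
\]
By \eqref{scales} and \eqref{flux},
\[
\frac{V_n^2A_n}{L_n^{1/2}}\,\eta_n=\frac{E_n\,\eta_n}{\delta_n\,(V_n^2L_n)^{1/2}}\simeq\delta_n^{5/2-1-11/8}=\delta_n^{1/8},\qquad\big(\epsilon_n^2\eta_n\big)^{-1/q'}\simeq\delta_n^{-91/2000}.
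\]
Hence $\|F_n\|_{\dot H^{-1}}\le C\delta_n^{1/16}$, which is summable.
\end{proof}

\subsection{The energy flux from infinity}

\begin{lem}\label{lem:flux}
We have $\langle F,U\rangle=-2E<0$.
\end{lem}

\begin{proof}
The series $\sum F_n$ converges in $\dot H^{-1}$, and $U\in\dot H^1$. Moreover $F\cdot U=\dv\big((P+\frac12|U|^2)U\big)$. Therefore
\begin{equation}\label{divthm}
\langle F,U\rangle=\lim_{n\to\infty}\int_{\cC_n}F\cdot U=\lim_{n\to\infty}\int_{\partial\cC_n}\Big(P+\frac{|U|^2}2\Big)\,U\cdot\nu,
\end{equation}
where $\nu$ is the outer normal. The pressure does not contribute, since it is constant on $\partial\cC_n$ and $\dv U=0$. By Proposition \ref{prop}(2) and \eqref{moments}, the last integral equals
\[
\frac{V_n^3A_n}2\int\Big[(\psi_n^-)^3-(\psi_n^+)^3\Big]dx=-2E_n\int_0^1m_{\eta_{n-1}}^3 .
\]
This tends to $-2E$ by \eqref{flux}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

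Suppose first that $\Omega$ is an exterior domain. Choose $N$ such that $\R^3\setminus\Omega$ lies in the interior of $\cC_N$. Choose $\zeta\in C_c^\infty$, supported in the interior of $\cC_N$ and equal to $1$ near $\R^3\setminus\Omega$. Write $U=\curl\Psi$ with $\Psi$ smooth on $\R^3$. We replace $U$ by $\curl((1-\zeta)\Psi)$ and $P$ by $(1-\zeta)P$.

The new $U$, $P$ and $F$ vanish near $\R^3\setminus\Omega$, and differ from the old ones by smooth functions compactly supported in $\cC_N$. So $U\in\dot H^1(\Omega)\cap L^5$ and $F\in\dot H^{-1}(\Omega)$. The boundary integrals in \eqref{divthm} are unchanged for $n\ge N$. Thus for every admissible $\Omega$ we have
\begin{equation}\label{final}
U\in\dot H^1(\Omega)\cap L^5(\Omega),\qquad F=U\cdot\nabla U+\nabla P\in\dot H^{-1}(\Omega),\qquad\langle F,U\rangle=-2E .
\end{equation}

For $t\in\R$ set
\begin{equation}\label{family}
u=tU,\qquad p=t^2P,\qquad f=-t\Delta U+t^2F .
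\end{equation}
These functions are smooth and solve \eqref{NS}, and $f\in\dot H^{-1}(\Omega)$. The operator $-\Delta$ is the Riesz isometry from $\dot H^1(\Omega)$ onto $\dot H^{-1}(\Omega)$. Hence
\[
\|f\|_{\dot H^{-1}}^2=t^2\|\nabla U\|_{L^2}^2+2t^3\langle F,U\rangle+t^4\|F\|_{\dot H^{-1}}^2=\|\nabla u\|_{L^2}^2-4Et^3+t^4\|F\|_{\dot H^{-1}}^2 .
\]
For small $t>0$ this gives $\|f\|_{\dot H^{-1}}<\|\nabla u\|_{L^2}<\varepsilon$. So $u$ violates the second inequality in \eqref{EI}, and therefore also the first. The $D$-solution given by Leray's method for the same force satisfies \eqref{EI}, so it is different from $u$. \qed

\section{Proof of Theorem \ref{thm2}}

The steady Euler operator is even in the velocity, so the flow can be run backwards. For the solutions \eqref{family}, the identities \eqref{final} give
\[
\int_\Omega|\nabla u|^2-\langle f,u\rangle=-t^3\langle F,U\rangle=2Et^3 .
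\]
Any $t<0$ proves the theorem. As $t$ ranges over $\R$, the energy defect takes every real value. \qed

\end{document}
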